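# Structural restrictions in causal discovery with feedback: identifying cyclic additive noise models with arbitrary mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

We study whether a nonlinear additive noise model with feedback can be recovered from its observational distribution. Generic identifiability has been known since 2011 for two variables with Gaussian noise. We establish it for any number of variables and any directed graph. In place of the non-Gaussianity assumed in linear models, we ask that the noise log-densities solve none of finitely many differential equations. Within this class, for *every* choice of smooth mechanisms and almost every choice of noise, the model is unique up to reversing cycles whose edges are all linear. The argument treats one target equation at a time and also covers location-scale and post-nonlinear equations. For many graphs it needs no genericity at all. With Gaussian noise, we show that identifiability fails whenever two nodes are non-adjacent, but holds among models with generic mechanisms.

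## 1 Introduction

Feedback is common in markets, ecosystems and gene regulation. Such systems are often observed only at equilibrium and without experiments. One would then like to know which causal relations the data determine.

For acyclic graphs, restricting the form of the equations gives a good answer. Apart from exceptional cases, the graph is identifiable in additive noise models (Hoyer et al., 2008; Peters et al., 2014), post-nonlinear models (Zhang and Hyvärinen, 2009) and location-scale models (Immer et al., 2023; Xia et al., 2026). Ni (2026) gives a recent review.

Work on cyclic graphs falls into three groups. Constraint-based methods recover an equivalence class (Richardson, 1996; Mooij and Claassen, 2020). Interventional methods use experiments (Hyttinen et al., 2012; Sethuraman et al., 2023). Structural restrictions have succeeded in linear non-Gaussian models (Lacerda et al., 2008) and in nonlinear additive noise models with two variables and Gaussian noise (Mooij et al., 2011). To our knowledge, the extension of the last result to more variables and general smooth noise has remained open. A related theorem of Manring and Huang (2026) identifies nonlinear mixtures of independent sources, but it requires analytic mixing and densities with kinks.

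We state our results in the local style of Bodik and Chavez-Demoulin (2025). Working with acyclic graphs, they fix a target variable, collect all plausible equations for it, and keep the parents common to these equations. They exclude wrong candidates by showing that plausibility would force a function to split into functions of fewer variables. We adapt their notion of plausibility, and our Lemma B.3 resembles their splitting argument. Their criterion for plausibility, independence of the residual from the regressors, must be replaced, because in a loop the noise of a variable reaches its own parents.

### 1.1 General identifiability of a cyclic causal graph

A **smooth model** $M$ consists of a $C^\infty$ diffeomorphism $u=(u_1,\dots,u_d)$ of $\mathbb R^d$ with $\partial_iu_i>0$, and positive $C^\infty$ probability densities $e^{\nu_1},\dots,e^{\nu_d}$ on $\mathbb R$. The observed vector $X$ solves

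$$u_i(X)=\varepsilon_i,\qquad i=1,\dots,d,$$

where the $\varepsilon_i$ are independent with these densities. The *residual* $u_i$ is thus the $i$th structural equation, solved for its noise.

The graph has an edge $l\to i$ if $l\ne i$ and $\partial_lu_i\not\equiv0$. Cycles are allowed. We write $pa_i$ for the parents of $i$ and $fa_i=pa_i\cup\{i\}$ for its family. With $J_u=\det(\partial_lu_i)$, the density $p$ of $X$ satisfies

$$\nabla\log p=\sum_i\nu_i'(u_i)\nabla u_i+\frac{\nabla J_u}{J_u}.\tag{1}$$

Without restrictions, many models generate the same density (Hyvärinen and Pajunen, 1999). We consider the following classes, in which all functions are smooth, $h_i'>0$ and $g_i>0$.

| Class | Residual $u_i(x)$ |
|---|---|
| $\mathcal F_A$: additive noise | $x_i-f_i(x_{-i})$ |
| $\mathcal F$: contains additive, location-scale and post-nonlinear models | $\{h_i(x_i)-f_i(x_{-i})\}/g_i(x_{-i})$ |

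In an acyclic additive model $J_u=1$, and conditioning reduces identifiability to a bivariate question. With feedback, the determinant couples the equations and that reduction is lost.

### 1.2 Main idea of our approach

Janzing and Steudel (2010) observed that a bivariate additive noise model can fit in the wrong direction only if the true distribution of the cause and the true mechanism are tied by a differential equation. We use this observation in place of residual independence.

An *$N$-polynomial* is a polynomial with integer coefficients in derivatives of given functions, such that its degree, the orders of the derivatives and the absolute values of the coefficients are at most $N$. There are finitely many. Throughout, $N$ is any fixed integer with $N\ge N(d)$, where $N(d)$ is the constant from Lemma C.3.

**Definition 1.** Consider a smooth model and an index $j$.

- The noise $\varepsilon_j$ is **transcendental** if no non-zero $N$-polynomial in $\nu_j',\dots,\nu_j^{(N)}$ vanishes on a non-empty open interval.
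- Let $Z=(\nu_j^{(k)}\circ u_j)_{k\ge1}$. Let $W$ collect all derivatives $\partial^\gamma u_i$ with $\gamma\neq0$, and all $\nu_i^{(k)}\circ u_i$ with $i\ne j$ and $k\ge1$. The noise $\varepsilon_j$ is **free** if, whenever an $N$-polynomial $\sum_\beta c_\beta(W)Z^\beta$ vanishes on an open set, every $c_\beta(W)$ vanishes on that set.

Transcendence concerns a single density and plays the role of non-Gaussianity. Freeness implies transcendence, and says in addition that the density is not tuned to the rest of the model. Both properties are generic (Proposition 1).

**Definition 2.** A smooth model $\tilde M$, with residuals $v_i$ and noise log-densities $\mu_i$, is **$\mathcal F$-plausible** if it belongs to $\mathcal F$, generates the distribution of $X$, and has transcendental noise at each node with a parent. We define $\mathcal F_A$-plausibility in the same way. We say that $\tilde M$ **recovers equation $j$** of $M$ if $u_j=\phi\circ v_i$ for some $i$ and some diffeomorphism $\phi$ of $\mathbb R$.

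Plausible models may have any graph. Their mechanisms need not be generic or faithful.

**Example 1 (three variables).** Consider the smooth model

$$X_1=f_1(X_3)+\varepsilon_1,\qquad X_2=f_2(X_1)+\varepsilon_2,\qquad X_3=f_3(X_2)+\varepsilon_3.$$

Typically no conditional independence holds, and no noise is independent of its regressor. Suppose that the noises are transcendental, no $f_i$ is constant on an interval, and some $f_i$ is not affine. By Theorem 2 and Corollary 2, this is the only $\mathcal F_A$-plausible model, up to moving constants between $f_i$ and $\varepsilon_i$.

Section 2 states the identifiability results, and Section 3 derives a consequence for estimation. Appendix A sets up the algebra, Appendix B contains auxiliary lemmas, and Appendix C contains the proofs.

## 2 Properties of plausible models

### 2.1 Generic noise ⟹ identifiability of the target equation

**Theorem 1.** *Let $X$ be generated by any smooth model in which $\varepsilon_j$ is free. Then every $\mathcal F$-plausible model recovers equation $j$.*

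*Idea of the proof.* Equate the two expressions (1). The term $\nu_j'(u_j)$ is constant on the level sets of $u_j$, and it cannot be assembled from terms with other fixed level sets. A rival that misses equation $j$ must therefore have residuals whose level sets move with $\nu_j$. Among these, choose one with a largest family. Its noise term involves the whole family, whereas every moving mechanism involves fewer variables. Comparing several copies of the rival forces that noise to solve a differential equation. The full proof is in Appendix C.

The true model need not belong to $\mathcal F$. Theorem 1 therefore also addresses the question of Janzing and Steudel, for any number of variables and with feedback: if the true noises are free and a plausible model exists, its equations are the true ones.

**Proposition 1.** *Fix $u$ and $\nu_i$ for $i\ne j$. Let $\nu_j$ be random, and let $(\nu_j'(t),\dots,\nu_j^{(N)}(t))$ have a Lebesgue density for every $t$. Then $\varepsilon_j$ is almost surely free. In particular, for any smooth log-density $\nu^0$, the choice*

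$$\nu_j(t)=\nu^0(t)+\sum_{k=1}^N(a_k\cos kt+b_k\sin kt)+\text{const}\tag{2}$$

*is free for Lebesgue-almost all $(a,b)\in\mathbb R^{2N}$.*

By Fubini's theorem, perturbing all $d$ noises in this way makes all of them free for almost all coefficients. The perturbations may be arbitrarily small.

### 2.2 Assumptions under which genericity is not needed

Under a graphical condition, an assumption on the noise density alone is enough.

**Theorem 2.** *Let $X$ be generated by a model in $\mathcal F$ in which $\varepsilon_j$ is transcendental and $pa_j\neq\emptyset$. Assume that $\partial_lu_j\ne0$ on a dense set for each $l\in pa_j$, and that no parent set of the model contains $fa_j$. Then equation $j$ is recovered by:*

- *every $\mathcal F$-plausible model;*
- *every model in $\mathcal F$ with the same distribution in which no parent set contains $fa_j$, whatever its noise densities.*

For $d=2$, both conditions on parent sets hold automatically, so the noise of the rival is unrestricted. For general $d$, the condition on the true graph holds whenever its skeleton has no triangle.

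### 2.3 Local identifiability ⟹ global identifiability

In an additive model, call the edge $l\to j$ *linear* if $\partial_lf_j$ is a non-zero constant.

**Corollary 1.** *Let $M\in\mathcal F_A$ satisfy the assumptions of Theorem 1 or Theorem 2 at $j$, and let no edge into $j$ be linear. Then every $\mathcal F_A$-plausible model has the mechanism $f_j$ at node $j$, up to a constant, and hence the parent set $pa_j$.*

The *gain* of an edge $l\to i$ is $-\partial_lu_i/\partial_iu_i$. A model is **stable** if, at every point, the product of the gains along each directed cycle has modulus below one. Acyclic models are stable. So are additive models in which $f$ is a contraction in some $\ell_p$ norm.

**Corollary 2.** *Let $M$ and $\tilde M$ be smooth models with the same distribution, and let $\tilde M$ recover at least $d-1$ equations of $M$. Then $u_j=\phi_j\circ v_{\pi(j)}$ for all $j$, for some permutation $\pi$ and diffeomorphisms $\phi_j$.*

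- *(Stable case) If both models are stable, then $\pi$ is the identity. The graphs coincide, and the equations coincide up to reparametrizing the noises.*
- *(Additive case) If both models lie in $\mathcal F_A$, then each $\phi_j$ is affine, and $\pi(j)\to j$ is a linear edge of $M$ whenever $\pi(j)\neq j$. Conversely, every permutation with this property yields an additive model with the same distribution.*

Hence, **for any smooth additive mechanisms without a cycle of linear edges, and for almost every noise, the true model is the only $\mathcal F_A$-plausible one**, up to additive constants. The sole ambiguity in general is the cycle reversal that Lacerda et al. (2008) found in linear models.

### 2.4 Issue with Gaussian noise

Gaussian noise is not transcendental, since $\nu'''=0$, and the preceding conclusions fail for it.

**Example 2.** Take any additive model with Gaussian noises of variances $\sigma_i^2$, in which nodes $a$ and $b$ are non-adjacent. For $t\ne0$, replace $u_a$ and $u_b$ by

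$$v_a=u_a+t\sigma_a^2u_b,\qquad v_b=u_b-t\sigma_b^2u_a.$$

The new noises are jointly Gaussian and uncorrelated, and $\partial_av_a=\partial_bv_b=1$. This is an additive model with the same distribution and a new cycle $a\rightleftarrows b$, however nonlinear the mechanisms are.

Some condition on the rival is therefore necessary. We say that an additive model has **generic mechanisms** if no non-zero $N$-polynomial in the functions

$$\partial^\gamma f_i,\qquad pa_i\ne\emptyset,\quad \gamma\text{ supported in }pa_i\quad(\gamma=0\text{ included}),\tag{3}$$

vanishes on a non-empty open set. For a given graph and random $f$, this holds almost surely if the values of (3) with $|\gamma|\le N$ have a joint density at each rational point.

**Theorem 3.** *Two additive models with centred Gaussian noise, generic mechanisms and the same distribution have the same graph, mechanisms and noise variances.*

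## 3 Estimation

The likelihood of a smooth model is explicit, so graphs can be compared by their posterior probabilities. Our results make the argument of Doob (1949) applicable. We give the tuples $(u,\nu)$ the usual Polish topology of $C^\infty$ convergence on compact sets.

**Proposition 2.** *Let a prior be concentrated on a Borel set that consists either of stable models in $\mathcal F$ with all noises free, or of models satisfying the assumptions of Theorem 3. For prior-almost every model, the posterior probability of its graph, given $n$ independent observations, tends to one almost surely.*

For example, one may draw the graph and contractive additive mechanisms from any prior, and then draw the noises independently as in (2), with Gaussian coefficients.

## 4 Discussion and future work

We have shown that structural restrictions continue to identify causal graphs in the presence of feedback, in every dimension. The proof handles one equation at a time and needs neither a causal order nor faithfulness.

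The results have limitations. We assume smooth positive densities and no hidden variables. The constant $N(d)$ comes from a compactness argument, and we give no bound on it. Student and logistic densities solve algebraic differential equations, so they should be regarded as excluded from Theorems 1 and 2, although almost all their perturbations (2) are covered. Finally, outside the second case of Theorem 2, we do not know whether transcendence can be dropped from the definition of a plausible model.

## A Appendix: definitions and technical details

All fields have characteristic zero. For field elements, *independent* means algebraically independent.

A *$\partial$-field* is a field with commuting derivations $\partial_1,\dots,\partial_d$ (Kolchin, 1973). We write $B\langle y\rangle$ for the $\partial$-field generated by $B$ and $y$, and $\operatorname{supp}y=\{l:\partial_ly\ne0\}$. A *ridge sequence along* a non-zero vector $\xi$ is a sequence $z=(z_k)_{k\ge1}$ with $\nabla z_k=z_{k+1}\xi$. If $\xi\in B^d$, then $B\langle z_1\rangle$ contains the whole sequence.

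A *formal model* $(u,n)$ in a $\partial$-field $L$ consists of elements $u_1,\dots,u_d$ with $J_u\neq0$, and ridge sequences $n^i$ along $\nabla u_i$. The element $n^i_k$ stands for $\nu_i^{(k)}\circ u_i$. The *score* of the model is

$$\sum_in^i_1\nabla u_i+\nabla J_u/J_u.$$

We call $n^j$ *transcendental* if it is independent over $\mathbb Q$. We call it *free* if it is independent over $\mathbb Q\langle\nabla u_1,\dots,\nabla u_d,\ n_1^i\ (i\ne j)\rangle$.

A formal model is *restricted* if $u_i=(h_i-f_i)/g_i$ for all $i$, where $\operatorname{supp}h_i=\{i\}$ and $\partial_if_i=\partial_ig_i=0$. We call $h_i,f_i,g_i$ the *blocks* of $u_i$. If $l\neq i$ and $\partial_lu_i=0$, then $0=\partial_l\partial_iu_i=-\partial_ih_i\,\partial_lg_i/g_i^2$. This gives $\partial_lg_i=0$, and then $\partial_lf_i=0$. Thus

$$\operatorname{supp}f_i\cup\operatorname{supp}g_i\subseteq\operatorname{supp}u_i\setminus\{i\}.\tag{4}$$

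We use four standard facts.

- **(F1)** A derivation extends uniquely to an algebraic extension. If a derivation of $L$ maps a subfield $G$ into its algebraic closure $\bar G$ in $L$, then it maps $\bar G$ into itself. The latter follows by differentiating minimal polynomials.
- **(F2)** If $C$ is algebraically closed in $L$, every tensor power of $L$ over $C$ is an integral domain (Lang, 2002, Chapter VIII, §4).
- **(F3)** The Puiseux series over an algebraically closed field form an algebraically closed field (the Newton–Puiseux theorem).
- **(F4)** A first-order consequence of a set of axioms follows from finitely many of them (the compactness theorem; Marker, 2002, §2.1).

## B Appendix: auxiliary results

**Lemma B.1.** *Let $D$ be a derivation of a field, and let $B\subseteq F$ be $D$-stable subfields with $\operatorname{trdeg}F/B<\infty$. If a family $(D^kz_a)_{a,\,k\ge0}$ is independent over $B$, then it is independent over $F$.*

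*Proof.* First take a single element $z$. If the claim fails, some $D^qz$ is algebraic over $G=F(z,\dots,D^{q-1}z)$. By (F1), $\bar G$ is $D$-stable, so it contains every $D^kz$. This is impossible, since $\operatorname{trdeg}\bar G/B<\infty$.

In general it suffices to treat finitely many $z_a$. Apply the first case to each $z_a$, after adjoining all $D^kz_b$ with $b<a$ to both $B$ and $F$. □

**Lemma B.2.** *Let $B$ be a $\partial$-subfield, and let $z$ be a ridge sequence along $\xi\in B^d$ that is independent over $B$. Then $z$ is independent over $B\langle y\rangle$ in either of the following cases:*

1. *$\partial_ly=0$ for some $l$ with $\xi_l\ne0$;*
2. *$\nabla y$ is a multiple of some $\zeta\in B^d$, and $\xi$ is not a multiple of $\zeta$.*

*Proof.* In both cases there is $a\in B^d$ with $a\cdot\nabla y=0$ and $a\cdot\xi=1$. Put $D=a\cdot\nabla$, so that $Dz_k=z_{k+1}$. Applying $\partial^\gamma$ to $Dy=0$ shows that $D\partial^\gamma y$ is a $B$-linear combination of derivatives of $y$ of order at most $|\gamma|$. Hence each field $B(\partial^\gamma y:|\gamma|\le q)$ is $D$-stable, and Lemma B.1 applies to it. The union of these fields is $B\langle y\rangle$. □

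The next lemma is our counterpart of the non-splitting arguments of Bodik and Chavez-Demoulin (2025, Theorem 1 and Appendix C).

**Lemma B.3.** *Let $w=(h-f)/g$ be the $i$th residual of a restricted formal model, with $|\operatorname{supp}w|\ge2$. Let $z$ be a transcendental ridge sequence along $\nabla w$. If none of $y_1,\dots,y_s$ has a support containing $\operatorname{supp}w$, then $z$ is independent over $\mathbb Q\langle h,f,g,y_1,\dots,y_s\rangle$.*

*Proof.* The derivation $D=(\partial_iw)^{-1}\partial_i$ satisfies $Dz_k=z_{k+1}$ and $Dw=1$, and it vanishes on $\mathbb Q\langle f,g\rangle$. Apply Lemma B.1 to the fields generated by $w$ and finitely many derivatives of $f$ and $g$. It follows that $z$ is independent over $B_0=\mathbb Q\langle f,g\rangle(w)$.

Choose $l\in\operatorname{supp}w\setminus\{i\}$. Since $\partial_lw=-(\partial_lf+w\partial_lg)/g$ lies in $B_0$, this field is stable under $D'=(\partial_lw)^{-1}\partial_l$. Again $D'z_k=z_{k+1}$, and $D'$ vanishes on $h$ and its derivatives. By Lemma B.1, $z$ is independent over $\mathbb Q\langle h,f,g\rangle$. Now adjoin $y_1,\dots,y_s$ by Lemma B.2(1). □

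**Lemma B.4.** *Let $D$ be a derivation and $B$ a $D$-stable subfield. Suppose that $Dc=Dy_1=\dots=Dy_s=0$ and $0\ne R\in B(y_1,\dots,y_s)$. If $DR/R-c\in B$, then $c$ is algebraic over $B$.*

*Proof.* Suppose not. Complete $c$ by some of the $y_a$ to a transcendence basis of $K=B(c,y_1,\dots,y_s)$ over $B$. Let $B_1$ be the $D$-stable field generated by $B$ and the chosen $y_a$. By (F3), $K$ embeds over $B_1(c)$ into the Puiseux series in $1/c$ with coefficients in an algebraic closure of $B_1$.

Applying $D$ coefficientwise defines a derivation of these series. It agrees with $D$ on $B_1(c)$, and hence on $K$ by (F1). Thus $DR/R$ contains no positive power of $c$, contradicting $DR/R-c\in B$. □

## C Appendix: proofs

**Proposition C.1.** *Let $(u,n)$ and $(v,m)$ be formal models in $L$ with the same score, and let $(v,m)$ be restricted. Consider the following conditions.*

- **(T)** *$m^i$ is transcendental whenever $|\operatorname{supp}v_i|\ge2$.*
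- **(U)** *$(u,n)$ is restricted, $n^j$ is transcendental, $|\operatorname{supp}u_j|\ge2$, and no block of $u$ has a support containing $\operatorname{supp}u_j$.*

*Then $\nabla u_j$ is parallel to some $\nabla v_i$ in each of these cases:*

- *(a) (T) holds and $n^j$ is free;*
- *(b) (T) and (U) hold;*
- *(c) (U) holds and no block of $v$ has a support containing $\operatorname{supp}u_j$.*

*Proof.* Let $C$ be the algebraic closure in $L$ of $\mathbb Q\langle\nabla u_1,\dots,\nabla u_d,\ n^i_1\ (i\ne j)\rangle$. It is a $\partial$-field by (F1). Equality of the scores gives

$$n^j_1\nabla u_j-\sum_im^i_1\nabla v_i-\frac{\nabla J_v}{J_v}\in C^d.\tag{5}$$

**Case (a).** Here $n^j$ is independent over $C$. Call $i$ *anchored* if $\nabla v_i$ is a multiple of a vector in $C^d$. Every $i$ with $|\operatorname{supp}v_i|=1$ is anchored. Steps 1 and 2 show that all indices are anchored.

Suppose otherwise, and choose a non-anchored $k$ for which $r=|\operatorname{supp}v_k|\ge2$ is maximal. Let $A$ be the $\partial$-field generated by the blocks of all non-anchored $v_i$. By (4), each of these blocks has a support of size less than $r$.

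*Step 1: $m^k$ is dependent over the compositum $CA$.* Suppose it is independent. We apply Lemma B.2(2) repeatedly, with $\xi=\nabla v_k\in A^d$.

First adjoin $n^j_1$ and all anchored $v_i$. Their gradients are multiples of vectors in $C^d$, whereas $\xi$ is not. The field now contains every $v_i$. Next adjoin $m^i_1$ for each $i\ne k$, which is allowed because $J_v\neq0$.

The sequence $m^k$ remains independent over the resulting field. However, by (5), this field contains $m_1^k$. This contradiction proves Step 1.

It follows that, for some $q$, the elements $m^k_1,\dots,m^k_q$ are dependent over $C_0A$, where $C_0\subseteq C$ is a finitely generated field. Put $c=\operatorname{trdeg}C_0/\mathbb Q$.

*Step 2: comparison of $c+1$ copies.* We take independent copies over $C$, a standard device in model theory. By (F2), the tensor product of $c+1$ copies of $L$ over $C$ has a fraction field $E$. The derivations extend to $E$ by the Leibniz rule. The canonical embeddings $\sigma_0,\dots,\sigma_c:L\to E$ fix $C$ and commute with the derivations, so they preserve supports.

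For $s\ne t$, the equality $\sigma_sy=\sigma_ty$ holds only if $y\in C$. Since $\nabla v_k/\partial_kv_k\notin C^d$, the vectors $\sigma_s\nabla v_k$ are pairwise non-parallel.

Let $A^*$ be the compositum of the fields $\sigma_sA$. As a $\partial$-field, it is generated by finitely many elements with supports of size less than $r$, including the blocks of each $\sigma_sv_k$. By (T) and Lemma B.3, each sequence $\sigma_sm^k$ is independent over $A^*$. By Lemma B.2(2), it stays independent when the other sequences $\sigma_tm^k$ are adjoined. Therefore the $(c+1)q$ elements

$$\sigma_sm^k_a,\qquad 0\le s\le c,\quad1\le a\le q,$$

are independent over $A^*$.

By Step 1, their transcendence degree over $C_0A^*$ is at most $(c+1)(q-1)$. Over $A^*$ it is thus at most $(c+1)(q-1)+c<(c+1)q$. This is a contradiction, so every index is anchored.

*Step 3: conclusion.* Suppose that $\nabla u_j$ is parallel to no $\nabla v_i$. Since every index is anchored, Lemma B.2(2) shows that $n^j$ remains independent when all $v_i$ and all $m^i_1$ are adjoined to $C$. By (5), the resulting field contains $n_1^j$, a contradiction.

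**Case (b).** By (U) and Lemma B.3, $n^j$ is independent over the $\partial$-field generated by the blocks of $u$. By Lemma B.2(2), we may also adjoin $n^i_1$ for all $i\ne j$. Thus $n^j$ is free, and case (a) applies.

**Case (c).** Argue as in case (b), but include the blocks of $v$ when applying Lemma B.3. If $\nabla u_j$ were parallel to no $\nabla v_i$, we could also adjoin every $m^i_1$ by Lemma B.2(2). By equality of the scores, the resulting field would contain $n^j_1$, a contradiction. □

For Gaussian noise, let $L$ contain elements $x_i$ with $\partial_lx_i=\delta_{il}$. A *generic Gaussian model* consists of sets $pa_i\not\ni i$, non-zero precisions $\alpha_i$ with $\nabla\alpha_i=0$, and elements $f_i$ with $\operatorname{supp}f_i\subseteq pa_i$, such that the family (3) is independent over $\mathbb Q$. Put $u_i=x_i-f_i$. For $U\subseteq\{1,\dots,d\}$, define

$$J_U=\det(\partial_lu_i)_{i,l\in U},\qquad s_U=-\sum_{i\in U}\alpha_iu_i\nabla u_i+\frac{\nabla J_U}{J_U},$$

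with $J_\emptyset=1$. Each $J_U$ is non-zero, being a polynomial in (3) with constant term one.

**Proposition C.2.** *If two generic Gaussian models satisfy $s_U=\tilde s_U$, then $f_i=\tilde f_i$ and $\alpha_i=\tilde\alpha_i$ for all $i\in U$.*

*Proof.* We use induction on $|U|$. If no $i\in U$ has a parent in either model, then $\alpha_i(x_i-f_i)=\tilde\alpha_i(x_i-\tilde f_i)$ for $i\in U$. Applying $\partial_i$ gives the claim.

Otherwise, choose a non-empty set $S$ that is maximal under inclusion among the sets $pa_i$ and $\widetilde{pa}_i$ with $i\in U$. Put

$$I=\{i\in U:pa_i=S\},\qquad \tilde I=\{i\in U:\widetilde{pa}_i=S\}.$$

Let $B$ be the algebraic closure in $L$ of the $\partial$-field generated by all $x_i,\alpha_i,\tilde\alpha_i$, the $f_i$ with $i\in U\setminus I$, and the $\tilde f_i$ with $i\in U\setminus\tilde I$.

*Step 1: independence over $B$.* Let $\Phi$ be the part of (3) with $i\in I$. For any $l\in S$, it consists of the successive $\partial_l$-derivatives of its members with $\gamma_l=0$. By Lemma B.1, $\Phi$ is independent over $\mathbb Q(x,\alpha,\tilde\alpha)$.

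By maximality of $S$, each remaining generator of $B$ is annihilated by some $\partial_l$ with $l\in S$, and so are its derivatives. Repeated use of Lemma B.1 shows that $\Phi$ is independent over $B$. The same holds for the corresponding family of the second model.

*Step 2: $I=\tilde I$.* Let $l\in I\cup\tilde I$, so that $l\notin S$. Put

$$c_l=\alpha_lf_l\mathbf 1_{l\in I}-\tilde\alpha_l\tilde f_l\mathbf 1_{l\in\tilde I},\qquad R=\tilde J_U/J_U.$$

The $l$th component of $s_U=\tilde s_U$ gives $\partial_lR/R-c_l\in B$. The element $R$ is rational over $B$ in first derivatives of the $f_i$ with $i\in I$ and the $\tilde f_i$ with $i\in\tilde I$. These derivatives and $c_l$ are annihilated by $\partial_l$. Lemma B.4 therefore gives $c_l\in B$.

By Step 1, this is impossible if $l$ belongs to only one of $I$ and $\tilde I$. Hence $I=\tilde I\neq\emptyset$, and $\tilde f_l=(\alpha_lf_l-c_l)/\tilde\alpha_l$ for $l\in I$.

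*Step 3: the equations in $I$ agree.* Now $s_U=\tilde s_U$ is an identity in the rational function field $B(\Phi)$. Fix $l\in I$, and measure degrees in the variables $\partial^\gamma f_l$. The derivations do not raise this degree, so $\nabla J_U/J_U$ and $\nabla\tilde J_U/\tilde J_U$ have degree at most zero. The same must then hold for $\nabla Q$, where

$$Q=\sum_{i\in U}(\tilde\alpha_i\tilde u_i^2-\alpha_iu_i^2).$$

The part of $Q$ of positive degree is

$$\Big(\frac{\alpha_l^2}{\tilde\alpha_l}-\alpha_l\Big)f_l^2-\frac{2\alpha_lc_l}{\tilde\alpha_l}f_l.$$

For $a\in S$, the coefficients of $f_l\,\partial_af_l$ and of $\partial_af_l$ in $\partial_aQ$ must vanish. Thus $\alpha_l=\tilde\alpha_l$ and $c_l=0$, which gives $f_l=\tilde f_l$.

*Step 4: removal of $I$.* The summands indexed by $I$ now cancel in $s_U=\tilde s_U$. The $B$-algebra homomorphism $B[\Phi]\to B$ that sends $\Phi$ to zero commutes with the derivations. It maps $J_U$ to $J_{U\setminus I}\ne0$ and $\tilde J_U$ to $\tilde J_{U\setminus I}\neq0$. Applying it after clearing denominators gives $s_{U\setminus I}=\tilde s_{U\setminus I}$. The induction hypothesis completes the proof. □

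**Lemma C.3.** *There is an integer $N(d)$ with the following property. For $N\ge N(d)$, Proposition C.1 and the case $U=\{1,\dots,d\}$ of Proposition C.2 remain true when transcendence, freeness and genericity are imposed only for $N$-polynomials.*

*Proof.* Use the language of rings with symbols for the derivations and for all named elements. Each hypothesis is a set of first-order sentences. In particular, transcendence and genericity have one sentence "$P\ne0$" for each non-zero integer polynomial $P$. In (T), that sentence is conditional on $|\operatorname{supp}v_i|\ge2$. Freeness has one sentence "$\sum c_\beta(W)Z^\beta=0$ implies that all $c_\beta(W)=0$" for each integer polynomial.

Each conclusion is a single sentence, so by (F4) finitely many polynomials suffice. For fixed $d$ there are finitely many cases, indices and pairs of graphs. Choose $N(d)\geq3$ large enough for all of them. □

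**Proof of Theorems 1–3.** Consider the functions $u_i$, $v_i$, $\nu_i^{(k)}\circ u_i$ and $\mu_i^{(k)}\circ v_i$, together with the blocks of each model that lies in $\mathcal F$. For Theorem 3, include the coordinates and the precisions. Let $\mathcal R$ be the $\mathbb Q$-algebra generated by these functions and all their partial derivatives. It is countable.

Call $x$ *good* if it does not lie on the boundary of the zero set of any element of $\mathcal R$. Good points are dense by Baire's theorem. An element of $\mathcal R$ that vanishes at a good point $x$ vanishes near $x$. The prime ideal $\mathfrak p=\{F\in\mathcal R:F(x)=0\}$ is therefore closed under differentiation, and the fraction field $L$ of $\mathcal R/\mathfrak p$ is a $\partial$-field.

The two models define formal models in $L$. Their scores agree by (1). A polynomial relation in $L$ holds near $x$, and each residual is an open map. Hence transcendence, freeness and genericity pass to $L$ for all $N$-polynomials. Under the assumptions of Theorem 2, we also have $\operatorname{supp}u_j=fa_j$ in $L$, and (4) gives the required conditions on the blocks. Thus Lemma C.3 applies.

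For Theorem 3, the precisions agree and $f_i(x)=\tilde f_i(x)$ at every good point. By continuity, $f_i=\tilde f_i$.

For Theorems 1 and 2, $\nabla u_j$ is parallel to some $\nabla v_i$ at every good point. Put $\psi=u_j\circ v^{-1}$. Its gradient never vanishes. It has at most one non-zero component on a dense set, and hence everywhere. The disjoint open sets $\{\partial_i\psi\ne0\}$ therefore cover $\mathbb R^d$, and by connectedness one of them equals $\mathbb R^d$. Consequently $u_j=\phi\circ v_i$, where $\phi$ is onto and $\phi'$ never vanishes. □

**Proof of Proposition 1.** Take an $N$-polynomial $P=\sum c_\beta(W)Z^\beta$ and a point $x\in\mathbb Q^d$ at which some $c_\beta(W)$ is non-zero. The equation $P(x)=0$ confines the first $N$ derivatives of $\nu_j$ at $u_j(x)$ to the zero set of a non-zero polynomial. This has probability zero, and there are countably many pairs $(P,x)$.

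Almost surely, therefore, whenever $P$ vanishes on an open set, all $c_\beta(W)$ vanish at its rational points. By continuity they vanish on the whole set.

In (2), the derivative of the trigonometric sum ranges over all solutions of a linear differential equation of order $2N$ with constant coefficients. Its initial values at any $t$ are arbitrary. Hence $(a,b)\mapsto(\nu_j'(t),\dots,\nu_j^{(N)}(t))$ is an affine surjection, and the first part applies to Gaussian $(a,b)$. □

**Proof of Corollary 1.** We have $u_j=\phi\circ v_i$, and so $1=\phi'(v_i)\,\partial_jv_i$. If $i=j$, then $\phi'=1$, as required.

If $i\ne j$, vary $x_i$ alone. Then $\partial_jv_i$ stays fixed while $v_i$ runs through $\mathbb R$, so $\phi'$ is a non-zero constant. Since $\partial_iu_j=\phi'$, the edge $i\to j$ is linear. This was excluded. □

**Proof of Corollary 2.** Distinct recovered equations correspond to distinct residuals $v_i$, because $J_u\ne0$. Suppose that $u_j$ and $v_k$ are left over, and write $v_k=\psi(u_j,u_{-j})$. The derivative of $\psi$ in its first argument never vanishes, so it has constant sign.

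We use the quantile argument of Bodik and Chavez-Demoulin (2025, Appendix C). Both $u_j(X)$ and $v_k(X)$ are stochastically independent of $u_{-j}(X)$. For almost every $e$, the map $\psi(\cdot,e)$ is therefore the unique monotone map of that direction carrying the law of $u_j(X)$ to the law of $v_k(X)$. By continuity, $\psi$ does not depend on $e$, so equation $j$ is recovered too.

*Stable case.* Let $\Gamma$ be a non-trivial cycle of $\pi$. The edges $\pi(j)\to j$ with $j\in\Gamma$ form a directed cycle of $M$, and the reversed edges form one of $\tilde M$. Moreover,

$$\prod_{j\in\Gamma}\left|\frac{\partial_{\pi(j)}u_j}{\partial_ju_j}\right|=\prod_{j\in\Gamma}\left|\frac{\partial_jv_{\pi(j)}}{\partial_{\pi(j)}v_{\pi(j)}}\right|^{-1}.$$

The two products of gains have reciprocal moduli, so the models cannot both be stable.

*Additive case.* The proof of Corollary 1 shows that $\phi_j$ is affine and that $\pi(j)\to j$ is linear when $\pi(j)\neq j$. Conversely, for such a permutation each $\partial_{\pi(j)}u_j$ is a non-zero constant. The residuals $v_{\pi(j)}=u_j/\partial_{\pi(j)}u_j$, with correspondingly rescaled noises, define an additive model with the same distribution. □

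**Proof of Proposition 2.** On the given Borel set, the distribution $P_M$ determines the graph, by Theorem 1 with Corollary 2 or by Theorem 3. The graph is a Borel function of $M$, and $M\mapsto P_M$ is continuous by Scheffé's lemma. The sets of distributions belonging to different graphs are thus disjoint analytic sets. By Lusin's separation theorem, the graph is a Borel function of $P_M$.

The distribution $P_M$ is the almost sure weak limit of the empirical measures. Under the joint law of the model and the data, the graph is therefore almost surely a measurable function of the infinite sample. Martingale convergence and Fubini's theorem give the claim. □
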